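# Admissible initial data for semilinear heat equations with an arbitrary monotone source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\ge0$ be any continuous nondecreasing function. We characterize the measures $\mu\ge0$ for which $\partial_tu+(-\Delta)^{\theta/2}u=f(u)$, $u(0)=\mu$, has a nonnegative solution, locally or globally in time. The criterion is an explicit testing condition on balls. Its necessary and sufficient forms differ only by constants independent of $f$, and it gives the exact threshold amplitude for every rapidly varying $f$. No convexity, growth or regular variation hypothesis is needed. We deduce the optimal singularity and the optimal Orlicz space for every $f$, and prove local well-posedness in that space. The local results also apply to the fractional harmonic oscillator.

## 1. Introduction

Let $d\ge1$, $0<\theta\le2$ and $p=1+\theta/d$. We study
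$$
\partial_tu+(-\Delta)^{\theta/2}u=f(u)\quad\text{in }\mathbb R^d\times(0,T),\qquad u(0)=\mu. \tag{1.1}
$$
Throughout, $f:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing. The datum belongs to the class $\mathcal M$ of nonnegative Radon measures with $\sup_z\mu(B(z,1))<\infty$.

Let $\Gamma_t$ be the kernel of $e^{-t(-\Delta)^{\theta/2}}$, and put
$$
P_t\mu=\Gamma_t*\mu,\qquad \mathcal G[v](t)=\int_0^tP_{t-\tau}v(\tau)\,d\tau .
$$
A *solution* is a measurable $u\ge0$, finite a.e., such that $u=P_t\mu+\mathcal G[f(u)]$. We use the representative for which this identity holds everywhere. We call $\mu$ *admissible* if, for some $T>0$, there is a solution with
$$
\sup_z\int_0^T\!\!\int_{B(z,1)}u\,dx\,dt<\infty. \tag{U}
$$

The two basic problems of the subject, as formulated for instance in [MS], are these.

- **(A)** Given $f$, characterize the data for which (1.1) is solvable.
- **(B)** Given a space of data, characterize the $f$ for which (1.1) is always solvable.

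### 1.1. Previous results

For convex $f$ and $\theta=2$, Baras and Pierre [BP] solved (A) in dual form: $\mu$ must satisfy an inequality, involving the Legendre transform of $f$, against all test functions. Explicit characterizations, up to constants, are known for powers $f(u)=u^q$ in terms of capacities and potentials [BP, N]. The most recent is due to Diebou and Phuc [DP]. Kalton and Verbitsky [KV] developed the corresponding theory for integral equations with power nonlinearities.

Optimal isolated singularities are known for powers [HI] and for powers with logarithmic factors [FHIL1]. They are also known for convex supercritical $f$ such that $f'(s)\int_s^\infty d\tau/f(\tau)$ has a limit [FHIL2]. Integrability criteria under this limit hypothesis appear in [FI, MS]. The critical power $u^p$ requires separate arguments [HI, M, IIK].

Problem (B) was solved in Lebesgue spaces, for $\theta=2$ and solutions bounded in $L^q$, by Laister, Robinson, Sierżęga and Vidal-López [LRSV]. In Orlicz spaces, Fujishima, Hisa and Laister [FHL] gave a sufficient condition, and found the critical Young function for regular convex nonlinearities of exponential type or faster. Bhimani, Majdoub and Manna [BMM] extended this to the fractional harmonic oscillator. They ask for a necessary and sufficient condition, and leave open the case of polynomial and quasi-polynomial growth [BMM, §9].

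### 1.2. The main theorem

Write $\mu_B$ for the restriction of $\mu$ to an open ball $B$, and $f_M=(f-M)_+$. Define
$$
\mathcal E_f(\sigma)=\int_0^\infty\!\!\int_{\mathbb R^d}f(P_t\sigma)\,dx\,dt,\qquad
N_f(\mu)=\sup_{B:\ \mu(B)>0}\frac{\mathcal E_f(\mu_B)}{\mu(B)},\qquad
n_f(\mu)=\lim_{M\to\infty}N_{f_M}(\mu),
$$
with $N_f(0)=0$. Thus $N_f$ compares the mass of a piece of the datum with the mass that this piece produces in the first Picard iterate. The quantity $n_f$ counts only the production at large values.

**Theorem 1.** *For every $\Lambda>1$ there is a constant $C_\Lambda$, depending only on $d,\theta,\Lambda$, such that the following hold for all $f$ and all $\mu\in\mathcal M$.*

*(a) If $n_f(\Lambda\mu)<1/C_\Lambda$, then $\mu$ is admissible. If $\Lambda\mu$ is admissible, then $n_f(\mu)\le C_\Lambda$.*

*(b) Let $f(0)=0$. If $N_f(\Lambda\mu)<1/C_\Lambda$, then $\mu$ has a global solution. If $\Lambda\mu$ has a global solution that does not tend to $\infty$ locally uniformly as $t\to\infty$, then $N_f(\mu)\le C_\Lambda$.*

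*(c) If $\int^\infty ds/f(s)<\infty$, the necessary conditions in (a) and (b) hold without assuming (U) or anything about the behaviour as $t\to\infty$.*

**Corollary 2.** *Put*
$$
\lambda^*(\mu)=\sup\{\lambda\ge0:\lambda\mu\text{ is admissible}\},\qquad
\lambda_f(\mu)=\sup\{\lambda\ge0:n_f(\lambda\mu)\le1\}.
$$
*Then $C^{-1}\lambda_f\le\lambda^*\le C\lambda_f$ with $C=C(d,\theta)$. If $f(\Lambda s)/f(s)\to\infty$ as $s\to\infty$ for every $\Lambda>1$, then $\lambda^*=\lambda_f$.*

The local criterion is unaffected by confinement or by a distant boundary. Let $D\subset\mathbb R^d$ be open. Consider Borel kernels $S_t(x,y)$ on $D\times D$ with $0\le S_t(x,y)\le\Gamma_t(x-y)$ and the following property: for every compact $Z\subset D$ and every $\alpha\in(0,1)$,
$$
S_t(x,y)\ge\alpha\Gamma_t(x-y)-C_{Z,\alpha}\qquad(x,y\in Z,\ 0<t\le1). \tag{H}
$$

**Theorem 3.** *Define solutions in $D$ using such a kernel in place of $\Gamma$, and let $\mu\in\mathcal M$ be carried by $D$. If $n_f(\Lambda\mu)<1/C_\Lambda$, then $\mu$ has a local solution. If $\mu$ has compact support in $D$ and $\Lambda\mu$ has a local solution, not necessarily satisfying (U), then $n_f(\mu)\le C_\Lambda$.*

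*This applies to $\Gamma$ itself, to $(-\Delta+\varrho|x|^2)^{\theta/2}$ with $\varrho>0$, and, for $\theta=2$, to the Dirichlet Laplacian of a smooth bounded domain.*

These results solve (A) up to the stated constants. They do not decide solvability exactly at the threshold amplitude. For exponential nonlinearities, [FHIL2] gives finer information at that amplitude for particular profiles.

### 1.3. Optimal singularities and optimal spaces

For $s\ge1$ and $0\le\varphi\in L^1+L^\infty$, define
$$
I(s)=\int_1^s\frac{f(\tau)}{\tau^{2+\theta/d}}\,d\tau,\qquad
\Phi_f(s)=s\,I(s)^{d/\theta},\qquad
[\varphi]_f=\limsup_{s\to\infty}I(s)^{d/\theta}\int_{\{\varphi>s\}}\varphi\,dx .
$$

**Theorem 4.** *There is $C=C(d,\theta)$ with the following properties.*

*(a) If $[C\varphi]_f\le1$, then $\varphi$ is admissible. If $\varphi$ is radially nonincreasing and admissible, then $[\varphi/C]_f\le1$.*

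*(b) If $I(\infty)<\infty$, every $\mu\in\mathcal M$ is admissible. Otherwise, fix $s_0$ with $I(s_0)>0$, and let $\varphi_f$ be the radially nonincreasing function with*
$$
|\{\varphi_f>s\}|=\int_{\max(s,s_0)}^\infty\tau^{-1}\,d\bigl(-I(\tau)^{-d/\theta}\bigr).
$$
*Then $\lambda\varphi_f$ is admissible for $\lambda\le1/C$ and has no local solution for $\lambda>C$.*

*(c) Let $0<\gamma\le d$. Let $\mu\ne0$ have compact support, with $\mu(B(x,r))\asymp r^{d-\gamma}$ for $x\in\operatorname{supp}\mu$ and $r\le1$. Then $\mu$ is admissible if and only if $\int_1^\infty f(s)s^{-2-\theta/\gamma}\,ds<\infty$.*

Let $\Phi$ be finite and convex on $[0,\infty)$ and vanish only at $0$. Let $L_\Phi$ be its Orlicz space, with Luxemburg norm $\|\cdot\|_\Phi$, and let
$$
M_\Phi=\Bigl\{\varphi:\int\Phi(\lambda|\varphi|)<\infty\text{ for all }\lambda>0\Bigr\}.
$$
The answer to (B) for these spaces is the condition
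$$
\Phi_f(s)\le\Phi(As)\quad\text{for some }A>0\text{ and all large }s. \tag{O}
$$

**Theorem 5.** *If (O) holds, every nonnegative element of $M_\Phi$, and every nonnegative element of $L_\Phi$ of small norm, has a local solution. If (O) fails, some nonnegative compactly supported element of $M_\Phi$ has no solution on any time interval. Both statements hold for every kernel in Theorem 3.*

Thus $\Phi_f$ is the critical Young function for every $f$. The following examples hold at infinity, up to a constant dilation of the argument.

| $f(s)$ | $\Phi_f(s)$ |
|---|---|
| any $f\not\equiv0$ with $I(\infty)<\infty$ | $s$ |
| $s^p/\log s$ | $s(\log\log s)^{d/\theta}$ |
| $s^p(\log s)^a$, $a>-1$ | $s(\log s)^{(a+1)d/\theta}$ |
| $f(s)s^{-q}$ positive and nondecreasing for some $q>p$ | $(f(s)/s)^{d/\theta}$ |

The last row includes supercritical powers, quasi-polynomials such as $e^{(\log s)^2}$, and all iterated exponentials.

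For $\Phi(s)=s^q$ with $q>1$, condition (O) reads $f(s)=O(s^{1+q\theta/d})$. When it fails and $\theta=2$, [LRSV] exclude solutions bounded in $L^q$. They ask in their §3 whether locally integrable solutions are also excluded. Theorem 5 excludes all solutions.

Condition (O) also gives well-posedness for sign-changing data.

**Theorem 6.** *Let $F:\mathbb R\to\mathbb R$ be locally Lipschitz with $F(0)=0$. Let $\ell(s)$ be its Lipschitz constant on $[-s,s]$, and put $f(s)=\int_0^{2s}\ell$. Suppose that $\Phi$ is an $N$-function satisfying (O), and let $\varrho\ge0$. Then*
$$
\partial_tu+(-\Delta+\varrho|x|^2)^{\theta/2}u=F(u)
$$
*is locally well posed in $M_\Phi$. Precisely, all data in a neighbourhood of any $u_0\in M_\Phi$ have, for a common $T>0$, a unique mild solution in $C([0,T];M_\Phi)\cap L^\infty_{\rm loc}((0,T];L^\infty)$. The solution map is Lipschitz into $C([0,T];M_\Phi)$.*

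If $F$ is odd, and nonnegative and convex on $[0,\infty)$, then $f(s)=F(2s)$. In that case Theorem 5 shows that (O) is necessary even for the existence of nonnegative solutions.

### 1.4. Method

For powers, testing conditions rest on homogeneity, as in [KV]. A general $f$ has no homogeneity. We instead prove an inequality between level sets in which $f$ does not appear (Lemma 3.2), and integrate it against $df$. Parabolic geometry supplies the exponent $p>1$ in this inequality, which makes a maximal theorem available for every $f$.

## 2. Kernel estimates

Constants $c,C$ depend only on $d,\theta$ unless stated otherwise, and $C_\Lambda$ may grow from line to line. We write $\|\sigma\|$ for total mass, and
$$
\widehat B=\widehat B(x,r)=B(x,r)\times[0,r^\theta)\quad\text{for }B=B(x,r).
$$

The kernel $\Gamma_t(x)=t^{-d/\theta}\Gamma_1(t^{-1/\theta}x)$ is positive, continuous and radially nonincreasing. For $\theta<2$, the function $|x|^{d+\theta}\Gamma_1(x)$ has a finite positive limit at infinity [BG]. Put
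$$
k_t(x)=C_*t^{-d/\theta}(1+t^{-1/\theta}|x|)^{-d-\theta/2},\qquad K_t\mu=k_t*\mu,
$$
with $C_*$ so large that
$$
\Gamma_t(x)\le(1+t^{-1/\theta}|x|)^{-\theta/2}k_t(x). \tag{2.1}
$$
We write $P\mu$ and $K\mu$ for the corresponding functions of $(x,t)$. We use five elementary facts.

**(K1)** There is $c_1>0$ such that $\Gamma_t(x)\ge c_1r^{-d}$ for $|x|\le2r$ and $r^\theta/2\le t\le3r^\theta$. Hence, if $B$ has radius $r$ and $c_1\mu(B)>sr^d$, then $P\mu_B>s$ on $B\times(r^\theta/2,r^\theta)$.

**(K2)** For $\Lambda>1$ there is $\delta\in(0,1)$ such that
$$
P_{t'}\mu(x')\ge\Lambda^{-1/2}P_t\mu(x)\qquad\text{if }|x'-x|\le\delta t^{1/\theta},\quad 1+\delta\le t'/t\le1+2\delta .
$$
It suffices to check this for the kernel. For $\theta=2$, use $|x'|^2/t'\le|x|^2/t+|x'-x|^2/(t'-t)$. For $\theta<2$, the function $\log\Gamma_1$ is uniformly continuous, and $\Gamma_{t'}\ge(t/t')^{d/\theta}\Gamma_t$.

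**(K3)** Summation over dyadic annuli gives
$$
K_t\mu(x)\le C\sup_{r\ge t^{1/\theta}}r^{-d}\mu(B(x,r)).
$$
We may therefore fix $c_0\in(0,1)$ such that $c_0K_t\mu(x)\ge s>0$ implies $c_1\mu(B(x,r))>sr^d$ for some $r\ge t^{1/\theta}$.

**(K4)** $|\{K\sigma>s\}|\le C(\|\sigma\|/s)^p$. Indeed, each time slice has measure at most $C\|\sigma\|/s$, and is empty for $t>C(\|\sigma\|/s)^{\theta/d}$.

**(K5)** We have $k_t(x)\asymp k_{t'}(x')$ if $t\asymp t'$ and $|x-x'|\le Ct^{1/\theta}$. Also $k_\tau(x)\le Ck_t(x)$ if $\tau\le t$ and $|x|\ge t^{1/\theta}$. Consequently, for $\tau\le t=r^\theta$ and $|y-z|\le r$,
$$
k_\tau*k_t\le Ck_t,\qquad K_\tau(\mu-\mu_{B(z,2r)})(y)\le CK_t\mu(z).
$$
For the convolution bound at $x$, use $\|k_\tau\|_1\|k_t\|_\infty$ when $|x|\le2r$. Otherwise one of the two arguments in the integrand has length at least $|x|/2$.

## 3. A level-set inequality

Let $\sigma$ be a finite measure on $\mathbb R^d$. Let $\nu\ge\sigma\otimes\delta_0$ be a Borel measure on $\mathbb R^d\times[0,\infty)$, finite on bounded sets. Define, with $0/0=0$,
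$$
m(x,t)=\sup_{B:\ (x,t)\in\widehat B}\frac{\sigma(B)}{\nu(\widehat{3B})}\le1 .
$$
Enlarging the denominator is a standard device for non-doubling measures [NTV].

**Lemma 3.1.** $\displaystyle\int m^p\,d\nu\le\frac p{p-1}\|\sigma\|$.

*Proof.* The set $\{m>\lambda\}$ is relatively open. Any compact subset of it is covered by finitely many $\widehat B$ with $\sigma(B)>\lambda\nu(\widehat{3B})$. Vitali's lemma selects disjoint balls $B_i$ among these such that the $\widehat{3B_i}$ still cover. Hence $\nu(\{m>\lambda\})\le\|\sigma\|/\lambda$. Integrate against $p\lambda^{p-1}d\lambda$ on $(0,1)$. ∎

**Lemma 3.2.** *Let $s,A,\beta>0$, and let $E$ and $\Omega\subset\{K\sigma>s\}$ be measurable subsets of space-time. Suppose that to each $(x,t)\in\Omega$ we can assign a radius $r\ge t^{1/\theta}$, bounded uniformly on $\Omega$, such that*
$$
|E\cap\widehat B(x,r)|\ge\beta r^{d+\theta},\qquad
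\nu(\widehat B(x,\rho))\le As\rho^d\quad\text{for all }\rho\ge r .
$$
*Then*
$$
|\Omega|\le CA^p\beta^{-1}\iint_Em^p\,dx\,dt .
$$

*Proof.* Vitali's lemma gives disjoint assigned balls $B_i=B(x_i,r_i)$ such that every assigned ball lies in some $5B_i$ and has radius at most $2r_i$. Thus $\Omega\subset\bigcup_i\widehat{5B_i}$.

Put $m_i=\inf_{\widehat B_i}m$. For $\rho\ge r_i$ the cylinder $\widehat B(x_i,\rho)$ contains $\widehat B_i$, so
$$
\sigma(B(x_i,\rho))\le m_i\,\nu(\widehat B(x_i,3\rho))\le3^dAm_is\rho^d .
$$
By (K5) and (K3), it follows that $K(\sigma-\sigma_{10B_i})\le C'Am_is$ on $\widehat{5B_i}$. If $C'Am_i\le1/2$, then (K4) gives
$$
|\Omega\cap\widehat{5B_i}|\le|\{K\sigma_{10B_i}>s/2\}|\le C(Am_i)^pr_i^{d+\theta}.
$$
If $C'Am_i>1/2$, the same final bound follows from $|\widehat{5B_i}|=Cr_i^{d+\theta}$. Finally,
$$
m_i^pr_i^{d+\theta}\le\beta^{-1}\iint_{E\cap\widehat B_i}m^p,
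$$
and the $\widehat B_i$ are disjoint. Sum over $i$. ∎

The first consequence is that every $f$ behaves, at the level of $\mathcal E_f$, at least as superlinearly as $s^p$.

**Lemma 3.3.** *If $f(0)=0$ and $0<a\le c_0$, then $\iint f(aK\sigma)\le Ca^p\mathcal E_f(\sigma)$. In particular, for every $f$,*
$$
n_f(a\mu)\le Ca^{\theta/d}n_f(\mu). \tag{3.1}
$$

*Proof.* Let $aK_t\sigma(x)>s$. By (K3) there are radii $r\ge t^{1/\theta}$ with $c_1\sigma(B(x,r))>sr^d$, and all of them are at most $(c_1\|\sigma\|/s)^{1/d}$. Choose one larger than half their supremum. Then $c_1\sigma(B(x,\rho))\le2^ds\rho^d$ for all $\rho\ge r$.

By (K1), Lemma 3.2 applies at level $s/a$, with $\nu=\sigma\otimes\delta_0$, $E=\{P\sigma>s\}$ and $A=2^da/c_1$. It gives
$$
|\{aK\sigma>s\}|\le Ca^p|\{P\sigma>s\}|.
$$
Integrate against $df(s)$. To obtain (3.1), apply the result to $f_M$ and $\mu_B$, and use $P\le K$. ∎

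## 4. Necessity

Let $u$ be a solution with datum $\Lambda\mu$, and let $\sigma=\mu_B$ for some ball $B$. For a space-time region $Q$, chosen below, put
$$
\nu=\Lambda\mu\otimes\delta_0+f(u)\mathbf 1_Q\,dx\,dt,\qquad U=\Lambda P\mu+\mathcal G[f(u)\mathbf 1_Q].
$$
In each case $\nu$ will be finite on bounded sets. By (K1),
$$
U\ge c_1\rho^{-d}\nu(\widehat B(x,\rho))\quad\text{on }B(x,\rho)\times(2\rho^\theta,3\rho^\theta). \tag{4.1}
$$

### 4.1. The main estimate

Let $L=3^{1/\theta}$ and $\Omega_s=\{P\sigma>s\}$. For $(x,t)\in\Omega_s$ define
$$
\mathcal R_s(x,t)=\{t^{1/\theta}\}\cup\bigl\{\rho\ge t^{1/\theta}:c_1\nu(\widehat B(x,\rho))>\Lambda s\rho^d\bigr\}.
$$
Every $\rho\in\mathcal R_s(x,t)$ satisfies
$$
\bigl|\{U>\Lambda^{1/2}s\}\cap\widehat B(x,L\rho)\bigr|\ge c_\Lambda\rho^{d+\theta}. \tag{4.2}
$$
For $\rho=t^{1/\theta}$ this follows from (K2) and $U\ge\Lambda P\sigma$. For the other radii it follows from (4.1).

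Call the level $s>0$ *regular* if:

1. the sets $\mathcal R_s(x,t)$, $(x,t)\in\Omega_s$, are uniformly bounded;
2. all the sets in (4.2) are contained in $Q\cap\{u>s\}$.

Suppose that $s$ is regular. To $(x,t)\in\Omega_s$ assign $r=L\rho$, where $\rho\in\mathcal R_s(x,t)$ is chosen so that $L\rho>\sup\mathcal R_s(x,t)$. Lemma 3.2 applies with $A=\Lambda/c_1$ and gives
$$
|\Omega_s|\le C_\Lambda\iint_{Q\cap\{u>s\}}m^p\,dx\,dt .
$$

Now let $M\ge f(0)$, and suppose that every $s$ with $f(s)>M$ is regular. The measure $df_M$ is carried by these levels, and $m$ does not depend on $s$. Integrating against $df_M$ and using Lemma 3.1, we obtain
$$
\mathcal E_{f_M}(\sigma)\le C_\Lambda\iint_Qm^pf(u)\,dx\,dt\le C_\Lambda\int m^p\,d\nu\le C_\Lambda\|\sigma\| . \tag{4.3}
$$
It remains to verify regularity, with $M$ independent of $B$.

### 4.2. Local solutions

Assume (U), take $T\le1$, and let $Q=\mathbb R^d\times(0,T/2)$. Then $U\le u$ for $t<T$. Positivity of the kernel gives
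$$
u\ge c_T\,\nu\bigl(B(z,1)\times[0,\infty)\bigr)\quad\text{on }B(z,1)\times[3T/4,T). \tag{4.4}
$$
By (U), the masses on the right are bounded uniformly in $z$. Hence, with constants depending on $u$ but not on $B$,
$$
\nu(\widehat B(x,\rho))\le C_u(1+\rho)^d,\qquad P_t\sigma\le C_u(1+t^{-d/\theta}).
$$
For large $s$, all elements of $\mathcal R_s(x,t)$ are therefore at most $C_us^{-1/d}$. So every $s\ge s_0$ is regular, with $s_0$ independent of $B$. Estimate (4.3) with $M=f(s_0)$ proves the necessity in Theorem 1(a).

### 4.3. Global solutions

Take $Q=\mathbb R^d\times(0,\infty)$ and $M=0$. Then $U=u$, so condition 2 holds, and (4.1) shows that $\nu$ is finite on bounded sets.

Suppose that condition 1 fails at a level $s$ with $f(s)>0$. Put $y(\rho)=c_1\rho^{-d}\nu(\widehat B(0,\rho))$. Since $\Omega_s$ is bounded, $\limsup_{\rho\to\infty}y(\rho)\ge\Lambda s$. By (4.1) and the definition of $\nu$,
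$$
y(\rho)>s\quad\Longrightarrow\quad y(L\rho)\ge c\rho^\theta f(s).
$$
Start from a large $\rho$ with $y(\rho)>s$. By induction, $y(L^j\rho)\to\infty$. As $\rho^dy(\rho)$ is nondecreasing, $y(\rho)\to\infty$. By (4.1), $u\to\infty$ locally uniformly as $t\to\infty$, which was excluded.

Thus (4.3) holds with $M=0$. This proves the necessity in Theorem 1(b).

### 4.4. Proof of Theorem 1(c)

Let $\int^\infty ds/f<\infty$ and $0<\tau\le1$. We claim that there is $b$ such that no solution existing beyond time $t_0+\tau$ satisfies $u(t_0)\ge b$ on a unit ball $B$.

Fix $c>0$ with $P_t\mathbf 1_B\ge c$ on $B$ for $t\le1$. Suppose $u(t_0)\ge b$ on $B$. Restarting Duhamel's formula at $t_0$, we get on $B$, for $t\le\tau$, first $u(t_0+t)\ge cb$ and then $u(t_0+t)\ge ctf(cb)$. So the lower bound doubles after time $2b/(cf(cb))$.

The successive doubling times have sum
$$
\sum_{j\ge0}\frac{2^{j+1}b}{cf(c2^jb)}\le C\int_{cb/2}^\infty\frac{ds}{f(s)},
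$$
which is less than $\tau/2$ for large $b$. Then $u=\infty$ on $B\times(t_0+\tau/2,t_0+\tau)$, a contradiction.

The claim excludes $u\to\infty$ in §4.3. With $t_0=3T/4$ and $\tau=T/8$, it also bounds the masses in (4.4), which was the only use of (U). ∎

### 4.5. Other kernels

Let $u$ solve the problem with kernel $S$, and let $\mu$ have compact support in $D$. Choose a compact neighbourhood $Z\subset D$ of $\operatorname{supp}\mu$.

Apply (H) on a slightly larger compact set, together with (K1). For a sufficiently small $\rho_0$ we get
$$
S_t(x,y)\ge c_1\rho_0^{-d}/4\qquad\text{if }x,y\in B(z,\rho_0),\ z\in Z,\ \rho_0^\theta\le t\le3\rho_0^\theta .
$$
Since $u$ is finite a.e., $f(u)$ is integrable on each $\widehat B(z,\rho_0)$. Thus $\nu$ is finite for $Q=Z\times(0,\rho_0^\theta)$. By (H),
$$
u\ge\Lambda^{-1/4}U-C_{Z,\Lambda}\|\nu\|\quad\text{on }Q .
$$

As $s\to\infty$, the elements of $\mathcal R_s(x,t)$ are $O(s^{-1/d})$. So is $\operatorname{dist}(x,\operatorname{supp}\mu)$ for $(x,t)\in\Omega_s$, because $\Gamma_t(x)\le C|x|^{-d}$. Both bounds are independent of $B$. Hence all large levels are regular, and (4.3) proves the necessity in Theorem 3.

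We check (H) in the examples. For the Dirichlet kernel, the maximum principle gives
$$
0\le\Gamma_t(x-y)-S_t(x,y)\le C\operatorname{dist}(y,\partial D)^{-d}.
$$
For $-\Delta+\omega^2|x|^2$, the ratio of Mehler's kernel $\mathcal K_\tau(x,y)$ to the Gaussian $G_\tau(x-y)$ is
$$
\Bigl(\frac{2\omega\tau}{\sinh2\omega\tau}\Bigr)^{d/2}
\exp\Bigl(-\frac\omega4|x+y|^2\tanh\omega\tau-\frac{|x-y|^2}4\Bigl(\omega\coth\omega\tau-\frac1\tau\Bigr)\Bigr).
$$
It is at most $1$, and tends to $1$ uniformly on $Z\times Z$ as $\tau\to0$. Since $G_\tau$ is bounded for $\tau$ away from $0$,
$$
\alpha G_\tau-C_{Z,\alpha}\le\mathcal K_\tau\le G_\tau\quad\text{on }Z\times Z,\text{ for all }\tau>0 .
$$
By subordination, the two fractional kernels are averages of $\mathcal K_\tau$ and $G_\tau$ against the same probability measure. This gives (H).

## 5. Sufficiency

**Proposition 5.1.** *For each $\Lambda>1$ there is $\eta=\eta(d,\theta,\Lambda)\in(0,1)$ such that, whenever $f(0)=0$ and $\mu\in\mathcal M$,*
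$$
\mathcal G[f(P\mu+\eta K\mu)]\le C_\Lambda N_f(\Lambda\mu)\,K\mu .
$$

*Proof.* Assume $\kappa=N_f(\Lambda\mu)<\infty$, and write $H=K\mu$ and $w=P\mu+\eta H$. For every ball $B$,
$$
\mathcal E_f(\mu_B)\le\mathcal E_f(\Lambda\mu_B)\le\Lambda\kappa\,\mu(B). \tag{5.1}
$$

*Step 1: a pointwise bound.* We show that
$$
t\,f(c_0H(x,t))\le C_\Lambda\kappa H(x,t). \tag{5.2}
$$
Let $s=c_0H(x,t)$; we may assume $f(s)>0$. By (K3) there are radii $r\ge t^{1/\theta}$ with $c_1\mu(B(x,r))>sr^d$. For each of them, (K1) and (5.1) give
$$
c\,r^{d+\theta}f(s)\le\Lambda\kappa\,\mu(B(x,r)).
$$
Since $\mu(B(x,r))=O(r^d)$ as $r\to\infty$, these radii are bounded. Choose one larger than half their supremum. Then $c_1\mu(B(x,r))\le2^dsr^d$, so $tf(s)\le r^\theta f(s)\le C_\Lambda\kappa s$.

*Step 2: localization.* Fix $(z,t)$, and put $r=t^{1/\theta}$ and $B=B(z,Rr)$ with $R\ge2$. For $|y-z|\le r$ and $0<\tau\le t$, estimates (2.1) and (K5) give
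$$
w(y,\tau)\le P_\tau\mu_B(y)+\eta K_\tau\mu_B(y)+C(R^{-\theta/2}+\eta)H(z,t).
$$
Let $\varepsilon=(1-\Lambda^{-1/2})/2$. Choose $R$ large and $\eta$ small, so that $\eta$ and $C(R^{-\theta/2}+\eta)$ are both at most $\varepsilon c_0$. Then $w(y,\tau)$ is bounded by a convex combination of
$$
\Lambda^{1/2}P_\tau\mu_B(y),\qquad c_0K_\tau\mu_B(y),\qquad c_0H(z,t),
$$
and hence by their maximum. Monotonicity of $f$ yields
$$
f(w(y,\tau))\le f\bigl(\Lambda^{1/2}P_\tau\mu_B(y)\bigr)+f\bigl(c_0K_\tau\mu_B(y)\bigr)+f\bigl(c_0H(z,t)\bigr). \tag{5.3}
$$

Integrate (5.3) over $\widehat B(z,r)$. Use (5.1), Lemma 3.3 and (5.2), together with $\mu(B)\le C_\Lambda r^dH(z,t)$. This gives
$$
\iint_{\widehat B(z,r)}f(w)\le C_\Lambda\kappa\,r^dH(z,t). \tag{5.4}
$$

Next evaluate (5.3) at $(y,\tau)=(z,t)$. The last two terms are controlled by (5.2). For the first, (K2) shows that $\Lambda P\mu_B\ge\Lambda^{1/2}P_t\mu_B(z)$ on a set of measure $c_\Lambda r^{d+\theta}$, so (5.1) controls it. We obtain
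$$
t\,f(w(z,t))\le C_\Lambda\kappa H(z,t). \tag{5.5}
$$

*Step 3: the Duhamel integral.* By (5.5) and the convolution bound in (K5),
$$
\int_{t/2}^tP_{t-\tau}f(w(\tau))\,d\tau\le\frac{C_\Lambda\kappa}t\int_{t/2}^tK_{t-\tau}K_\tau\mu\,d\tau\le C_\Lambda\kappa H(t).
$$
For $\tau<t/2$ and $r=t^{1/\theta}$, (K5) gives
$$
\Gamma_{t-\tau}(x-y)\le Cr^{-d}\int_{B(y,r)}k_t(x-z)\,dz .
$$
By Tonelli's theorem and (5.4),
$$
\int_0^{t/2}P_{t-\tau}f(w(\tau))(x)\,d\tau\le C_\Lambda\kappa\int k_t(x-z)H(z,t)\,dz\le C_\Lambda\kappa H(x,t).\qquad∎
$$

**Existence in Theorems 1 and 3.** It suffices to find a finite $v$ with $P\mu+\mathcal G[f(v)]\le v$. The Picard iterates starting from $0$ then increase to a solution $u\le v$. The same argument works for any nonnegative kernel below $\Gamma$.

For (b), Proposition 5.1 shows that $v=w$ is such a supersolution when $N_f(\Lambda\mu)$ is small enough.

For (a), if $n_f(\Lambda\mu)$ is small enough, Proposition 5.1 gives $M\ge f(0)$ with $\mathcal G[f_M(w)]\le\eta H/2$. Put $v=P\mu+\eta H/2+1$. Where $\eta H\ge2$ we have $v\le w$, and elsewhere $v\le2+2/\eta$. Therefore
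$$
\mathcal G[f(v)]\le\tfrac\eta2H+t\bigl(M+f(2+2/\eta)\bigr).
$$
So $v$ is a supersolution for small $t$. It satisfies (U) because $\mu\in\mathcal M$ and $\|k_t\|_1=C$. Theorems 1 and 3 are proved. ∎

**Proof of Corollary 2.** Combine Theorem 1(a), for $\Lambda=2$, with (3.1), for a small $a=a(d,\theta)$. If $n_f(\lambda\mu)\le1$, then $a\lambda\mu/2$ is admissible. If $\lambda\mu$ is admissible, then $n_f(a\lambda\mu/2)\le1$. This proves the comparability.

Suppose now that $f$ is rapidly varying, and let $0<\lambda'<\lambda$. Given $M$ and $\varepsilon>0$, we have $f_{M'}(s)\le\varepsilon f_M(\lambda s/\lambda')$ for all $s$ once $M'$ is large. Hence $n_f(\lambda\mu)<\infty$ implies $n_f(\lambda'\mu)=0$. Since $\Lambda>1$ is arbitrary in Theorem 1(a), both $\lambda^*$ and $\lambda_f$ equal $\sup\{\lambda:n_f(\lambda\mu)<\infty\}$. ∎

## 6. Evaluation of the criterion

**Lemma 6.1.** *Let $g$ be continuous and nondecreasing with $g(0)=0$, and put $J(s)=\int_0^s\tau^{-p}\,dg(\tau)$.*

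*(i) If $J$ is finite and $\varphi\ge0$ is locally integrable, then, with $0\cdot\infty=0$,*
$$
N_g(\varphi)\le C\sup_{s>0}J(s)\Bigl(\int_{\{\varphi>s/2\}}\varphi\Bigr)^{\theta/d}.
$$

*(ii) If $B$ has radius $r$ and $c_1\mu(B)\ge2sr^d$, then $N_g(\mu)\ge cJ(s)\mu(B)^{\theta/d}$.*

*Proof.* (i) Let $\kappa$ be the supremum, and let $b=\int_B\varphi$. The part of $\varphi\mathbf 1_B$ where $\varphi\le s/2$ contributes at most $s/2$ to $P(\varphi\mathbf 1_B)$. Applying (K4) to the remainder gives
$$
|\{P(\varphi\mathbf 1_B)>s\}|\le Cs^{-p}\min\{b,(\kappa/J(s))^{d/\theta}\}^p .
$$
Integrate against $dg$ and substitute $j=J(s)$:
$$
\mathcal E_g(\varphi\mathbf 1_B)\le C\int_0^\infty\min\{b,(\kappa/j)^{d/\theta}\}^p\,dj=Cp\,\kappa b .
$$

(ii) For $0<\tau\le s$, define $\rho\ge r$ by $c_1\mu(B)=2\tau\rho^d$. Apply (K1) to $\mu_B$ on the concentric ball of radius $\rho$. This gives $|\{P\mu_B>\tau\}|\ge c(\mu(B)/\tau)^p$. Integrate against $dg$ on $(0,s)$. ∎

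**Proof of Theorem 4.** (a) Let $M\ge f(1)$, and let $J_M$ be the function $J$ for $g=f_M$. It vanishes unless $f(s)>M$. Integration by parts and the bound $s^{-p}f(s)\le CI(2s)$ give
$$
pI(s)-M\le J_M(s)\le CI(2s)\qquad(s\ge1).
$$
By Lemma 6.1(i),
$$
N_{f_M}(\varphi)\le C\sup_{s:\ f(s)>M}I(2s)\Bigl(\int_{\{\varphi>s/2\}}\varphi\Bigr)^{\theta/d},
\qquad\text{so}\qquad n_f(\varphi)\le C[4\varphi]_f^{\theta/d}. \tag{6.1}
$$

If $\varphi$ is radially nonincreasing, put $a=c_1|B(0,1)|/2$. For large $s$, apply Lemma 6.1(ii) to the ball $\{a\varphi>s\}$, when it has positive measure. Its mass tends to $0$ as $s\to\infty$, so the term $-M$ disappears in the limit. Thus
$$
n_f(\varphi)\ge c\,[a\varphi]_f^{\theta/d}. \tag{6.2}
$$
Since $I$ is nondecreasing, $[\lambda\varphi]_f\le\lambda[\varphi]_f$ for $\lambda\le1$, and the reverse inequality holds for $\lambda\ge1$. Part (a) now follows from (6.1), (6.2) and Theorem 1 with $\Lambda=2$.

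(c) By (K3), $P_t\mu\le C_\mu(1+t^{-\gamma/\theta})$. Chebyshev's inequality on each time slice gives, for large $s$ and every ball $B$,
$$
|\{P\mu_B>s\}|\le C_\mu s^{-1-\theta/\gamma}\mu(B). \tag{6.3}
$$
Conversely, for small $\rho$ the $\rho$-neighbourhood of $\operatorname{supp}\mu$ has measure at least $c_\mu\rho^\gamma$. On it, $P_t\mu\ge c_\mu\rho^{-\gamma}$ for $\rho^\theta/2<t<\rho^\theta$. So (6.3) can be reversed when $B\supset\operatorname{supp}\mu$.

Thus, for every $\lambda>0$, $n_f(\lambda\mu)$ equals $0$ or $\infty$ according as $\int^\infty s^{-1-\theta/\gamma}\,df(s)$ converges or diverges. By Tonelli's theorem this is the stated condition.

(b) Estimate (6.3) holds with $\gamma=d$ for every $\mu\in\mathcal M$, which proves the first assertion. If $I(\infty)=\infty$, then
$$
\int_{\{\varphi_f>s\}}\varphi_f=I(s)^{-d/\theta}\qquad(s\ge s_0),
$$
so $[\varphi_f]_f=1$. Apply (a). As $\varphi_f$ has compact support, Theorem 3 removes (U) from the nonexistence statement. ∎

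**Proof of Theorem 5.** Assume (O). For large $s$, convexity gives
$$
\Phi(A\varphi)\ge\varphi\,\Phi(As)/s\ge\varphi\,I(s)^{d/\theta}\quad\text{on }\{\varphi>s\}.
$$
Hence
$$
I(s)^{d/\theta}\int_{\{\varphi>s\}}\varphi\le\int_{\{\varphi>s\}}\Phi(A\varphi). \tag{6.4}
$$
If $\int\Phi(8A\varphi)<\infty$, then $[8\varphi]_f=0$, and (6.1) gives $n_f(2\varphi)=0$. Theorem 3 provides a solution.

If (O) fails, choose $s_j\to\infty$ with $\Phi_f(s_j)>\Phi(j^3s_j)$. Let $B_j$ be concentric balls with $|B_j|=1/\Phi_f(s_j)$. After discarding finitely many, they lie in a fixed compact subset of $D$. Put
$$
\varphi=\sup_j\,js_j\mathbf 1_{B_j}.
$$
When $j^2\ge\lambda$, convexity gives $\Phi(\lambda js_j)|B_j|\le\lambda j^{-2}$. Thus $\varphi\in M_\Phi$. On the other hand, if $\varepsilon j>1$, then
$$
I(s_j)^{d/\theta}\int_{\{\varepsilon\varphi>s_j\}}\varepsilon\varphi\ge\varepsilon j .
$$
So $[\varepsilon\varphi]_f=\infty$ for every $\varepsilon>0$. By (6.2), $n_f(\varphi/2)=\infty$, and Theorem 3 excludes every solution. ∎

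**Remark.** Suppose $f(0)=0$ and $\int^\infty ds/f<\infty$. Theorem 1 and Lemma 6.1, with $g=f$, show that some nonzero datum has a global solution if and only if $\int_0^1f(s)s^{-1-p}\,ds<\infty$. Indeed, this condition says that $J$ is finite. If it holds, part (i) applies to small multiples of $\mathbf 1_B$. If it fails, part (ii) gives $N_f(\mu)=\infty$ for every $\mu\ne0$. This is the Fujita-type dichotomy proved in [LS] for a class of convex sources.

## 7. Proof of Theorem 6

In this section constants may depend on $F$ and $\Phi$. Let $S_t$ be the linear semigroup. Its kernel lies between $0$ and $\Gamma_t$, and it is strongly continuous on $M_\Phi$. For $\varrho>0$ the latter is [BMM, Theorem 3.1(a)]; for $\varrho=0$ it follows from continuity of translations. Put
$$
\mathcal Du(t)=\int_0^tS_{t-\tau}F(u(\tau))\,d\tau .
$$

*The space.* Let $X_T$ consist of the Borel functions $u$ on $\mathbb R^d\times(0,T]$ such that $|u|\le K\psi$ for some $0\le\psi\in M_\Phi$. Its norm is the infimum of $\|\psi\|_\Phi$ over such $\psi$. Absolutely convergent series converge, so $X_T$ is a Banach space. Moreover,
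$$
\|u(t)\|_\Phi\le C\|u\|_{X_T},\qquad
\|u(t)\|_\infty\le C(1+t^{-d/\theta})\|u\|_{X_T},\qquad
\|Su_0\|_{X_T}\le\|u_0\|_\Phi .
$$

*The contraction estimate.* Fix $M$ large. By (6.1) and (6.4), $N_{f_M}(\chi)\le C\|\chi\|_\Phi^{\theta/d}$ for $\chi\ge0$ of small norm. Also $f(s)\le2f_M(s)+Cs$ for all $s$, since $f(s)\le Cs$ near $0$. Proposition 5.1, with $\Lambda=2$ and $\mu=\chi/\eta$, and (K5) therefore give
$$
\mathcal G[f(K\chi)]\le C\bigl(\|\chi\|_\Phi^{\theta/d}+t\bigr)K\chi. \tag{7.1}
$$

Let $u,v\in X_T$ satisfy $|u|,|v|\le b+K\varphi$, where $0\le\varphi\in M_\Phi$, $\|\varphi\|_\Phi\le\varepsilon$ and $\varepsilon$ is small. We claim that
$$
\|\mathcal Du-\mathcal Dv\|_{X_T}\le(C\varepsilon^{\theta/d}+C_bT)\|u-v\|_{X_T}. \tag{7.2}
$$
Write $|u-v|\le\lambda K\psi$ with $\|\psi\|_\Phi=\varepsilon$, and put $\chi=2\varphi+\psi$. Since $s\ell(s)\le f(s)$,
$$
|F(u)-F(v)|\le\lambda\,\ell(b+K\varphi)K\psi\le\lambda\bigl(\ell(2b)K\chi+f(K\chi)\bigr).
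$$
Now (7.1) and $\|\chi\|_\Phi\le3\varepsilon$ give (7.2).

Every element of $X_T$ has a bound $b+K\varphi$ with $\|\varphi\|_\Phi$ arbitrarily small, because $\|(\psi-b)_+\|_\Phi\to0$ as $b\to\infty$ for $\psi\in M_\Phi$. In particular, (7.2) with $v=0$ shows that, for each fixed $u$,
$$
\|\mathcal Du\|_{X_T}\to0\quad\text{as }T\to0. \tag{7.3}
$$

*Existence and dependence on the data.* Fix $\varepsilon$ with $C\varepsilon^{\theta/d}\le1/4$ in (7.2). Let $\bar u_0$ be a truncation of $u_0$ at a height $b$ such that $\|u_0-\bar u_0\|_\Phi<\varepsilon/8$. Choose $T$ so that $C_bT\le1/4$ and
$$
\|\mathcal D(S\bar u_0)\|_{X_T}\le T\ell(b)\|u_0\|_\Phi\le\varepsilon/8 .
$$
If $\|v_0-\bar u_0\|_\Phi<\varepsilon/8$, then $u\mapsto Sv_0+\mathcal Du$ maps the closed ball of radius $\varepsilon/2$ about $S\bar u_0$ into itself, with contraction constant $1/2$. Its fixed point is a $2$-Lipschitz function of $v_0$.

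Continuity in $M_\Phi$ at $t=0$ follows from (7.3). On $[t_0,T]$ with $t_0>0$ the solution is bounded, so $F(u)$ is bounded in $M_\Phi$. Continuity there follows from Duhamel's formula.

*Uniqueness.* Two solutions in $X_T$ with the same datum agree for small times by (7.2). They agree afterwards by Gronwall's inequality in $L^\infty$.

For the full class we use the restarting argument of Brezis and Cazenave [BC]. Let $v$ be any solution in the stated class, with datum $v_0$ as above. For small $t_0>0$, the function $v(t_0+\cdot)$ is a bounded solution, and its datum lies in the same neighbourhood. Iterating Duhamel's formula gives
$$
|v(t_0+t)|\le e^{C_{t_0}t}P_t|v(t_0)|.
$$
So $v(t_0+\cdot)$ belongs to $X_{T-t_0}$ and is the constructed solution with datum $v(t_0)$. Let $t_0\to0$ and use the Lipschitz dependence. ∎

**Remark.** The hypothesis of [FHL, BMM] is $\int_1^\infty x^{-p}\ell(\lambda\Phi^{-1}(x))\,dx<\infty$, and it implies (O). Indeed, inserting $\Phi^{-1}(x)\ge xs/\Phi(s)$ for $x\le\Phi(s)$ gives
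$$
\int_1^{\lambda s}\tau^{-p}\ell(\tau)\,d\tau\le C(\Phi(s)/s)^{\theta/d}\quad\text{for large }s .
$$
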